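\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\Cc{\widehat{\mathbb C}}
\newcommand\F{\mathcal F}
\newcommand\sm{\setminus}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}

\begin{document}

\title{Hubbard trees for Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lodge, Mikulich and Schleicher showed that every postcritically finite Newton map has a finite invariant graph through its critical orbits. We prove that it has an invariant \emph{tree} with this property, and that in degree $d$ the dynamics on the tree is that of a polynomial of degree $2d-1$ on its Hubbard tree. Among postcritically finite rational maps, Newton maps are those with a single repelling fixed point. We show that with two repelling fixed points an invariant tree need not exist.
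\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A postcritically finite polynomial is described by its Hubbard tree, a finite invariant tree that spans the critical orbits \cite{DH84,Po2}. It is an old problem to find comparable models for other rational maps. The problem has been studied most closely for the maps that come from Newton's root-finding method.

\begin{definition}[Newton map]
The \emph{Newton map} of a polynomial $p$ is $N_p(z)=z-p(z)/p'(z)$. We always assume that $N_p$ has degree $d\ge3$.
\end{definition}

Lodge, Mikulich and Schleicher \cite[Theorems 1.2 and 6.2]{LMS1} attach to every postcritically finite Newton map an \emph{extended Newton graph}. This is a finite connected invariant graph that contains the critical orbits, and from which the map can be recovered. It is built from an iterated preimage of the fixed internal rays, the Hubbard trees of the renormalizations, and connecting rays. It always has cycles, and the number of preimages required depends on the map. We show that a single Hubbard tree suffices.

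\begin{theorem}[Newton maps generate Hubbard trees]\label{thm:main}
Let $N_p$ be a postcritically finite Newton map of degree $d$. There is a finite tree $T\subset\Cc$ with the following properties.
\begin{enumerate}
\item $N_p(T)\subset T$, the tree contains all critical and postcritical points, and each of its endpoints is such a point.
\item $T$ has exactly $d$ edges at $\infty$. They are fixed internal rays, one for each root of $p$.
\item There are a postcritically finite polynomial $Q$ of degree $2d-1$ and a homeomorphism from its Hubbard tree onto $T$ that conjugates $Q$ to $N_p$ and preserves local degrees and cyclic orders.
\item $N_p^{-1}(T)\sm\{\infty\}$ is connected and has no cycles. The planar graph $N_p^{-1}(T)$, with its self-map $N_p$, determines $N_p$ up to affine conjugacy.
\end{enumerate}
\end{theorem}

The tree is invariant under $N_p$ itself: no iterate and no isotopy is involved. If the critical orbits and $\infty$ make up $n$ points, then $T$ has at most $2n-3$ edges.

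Up to conjugacy, the maps in Theorem \ref{thm:main} are exactly the postcritically finite rational maps of degree at least three with only one repelling fixed point. One would like to have such trees for all postcritically finite maps with nonempty Fatou set. This fails at the first possible step.

\begin{theorem}[Two repelling fixed points]\label{thm:sharp}
There are infinitely many conjugacy classes of postcritically finite rational maps of degree five, with four superattracting and two repelling fixed points, for which no forward invariant finite tree contains the postcritical set.
\end{theorem}

Here is an outline of the proof of Theorem \ref{thm:main}. It is tempting to pull back the fixed rays and discard edges whenever a cycle appears. However, the preimage of a tree may be disconnected until the tree has reached the critical values, and reaching them may require the discarded edges. We therefore decide first which points of the critical orbits are to be attached to which root. Such a division of the sphere is called a \emph{fan}, and a monotone iteration produces a minimal invariant fan. The fan tells us where to cut the preimage of a tree. Inserting a new sheet at each cut gives the polynomial $Q$. Finally we map the Hubbard tree of $Q$ to the dynamical plane of $N_p$. The minimality of the fan is what makes this map injective. The proof uses neither extended Newton graphs nor renormalization.

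\subsection{Structure of this paper}
Section \ref{sec:known} states the results that we quote and reviews earlier models. Section \ref{sec:fans} constructs the invariant fan, and Section \ref{sec:poly} the polynomial. Section \ref{sec:sep} proves the separation property needed for injectivity. Theorem \ref{thm:main} is proved in Section \ref{sec:tree}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Known results}\label{sec:known}

A postcritically finite Newton map of degree $d$ has $d$ superattracting fixed points, the roots of $p$. Its only other fixed point is $\infty$, which is repelling. Each immediate basin contains a fixed internal ray, and every such ray lands at $\infty$ \cite{HSS}. Conversely, a rational map of degree $d\ge 3$ with $d$ superattracting fixed points is conjugate to a Newton map \cite{He}, \cite[Corollary 2.9]{RS}.

A \emph{marked Thurston map} $(G,M)$ is an orientation-preserving branched cover of the sphere of degree at least two, with a finite forward invariant set $M$ containing the critical values. It is \emph{equivalent} to $(G',M')$ if $\theta_0\circ G=G'\circ\theta_1$ for orientation-preserving homeomorphisms $\theta_0,\theta_1$ that send $M$ onto $M'$ and are isotopic relative to $M$. Equivalent rational maps that are not Latt\`es maps are M\"obius conjugate \cite{DH93}.

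The first result that we need combines Thurston's theorem with work of Berstein and Levy. For the marked form see \cite[Appendix A]{Po1} or \cite[Appendix C]{BMW}.

\begin{theorem}[Realization of polynomials]\label{thm:levy}
Let $(G,M)$ be a marked Thurston map with $G^{-1}(*)=\{*\}$ for some $*\in M$. If it is not equivalent to a marked polynomial, then there is a closed disk $\Omega\not\ni *$, with at least two points of $M$ in its interior and none on its boundary, such that for some $n\ge1$ a component of $G^{-n}(\Omega)$ is isotopic to $\Omega$ relative to $M$ and is mapped homeomorphically onto $\Omega$.
\end{theorem}

The second is the theorem of Rees and Shishikura, in the form given by Cui, Peng and Tan \cite{CPT}.

\begin{theorem}[Semiconjugacy]\label{thm:RS}
Let $g$ be a Thurston map that is holomorphic near its critical cycles and equivalent to a rational map $f$. There are orientation-preserving homeomorphisms $\phi_n$ with $\phi_n\circ g=f\circ\phi_{n+1}$, holomorphic and independent of $n$ near the critical cycles, that converge uniformly to a map $h$ with $h\circ g=f\circ h$. The fiber $h^{-1}(z)$ is a point if $z$ is in the Fatou set of $f$, and is connected if $z\in J(f)$.
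\end{theorem}

The \emph{Hubbard tree} $H$ of a postcritically finite polynomial is the allowable (or regulated) hull of its finite critical points and their orbits. It is forward invariant. At a point of $H$ in the Julia set finitely many external rays land, at least one in each sector between consecutive edges of $H$. All rays landing at a periodic point have the same period \cite{DH84,Po2,Mi}.

We also use the following consequence of the normality of inverse branches. Let $x$ be a repelling fixed point of a postcritically finite rational map, and let an arc start at $x$ and contain no other postcritical point. Then its iterated lifts from $x$ shrink to $x$. Standard facts on isotopy and minimal position of curves and arcs \cite{FM} are used without comment.

We turn to earlier models. Cubic Newton maps were described by Head \cite{He} using trees, and by Tan Lei \cite{TL} using graphs, matings and captures. In arbitrary degree, Newton graphs were constructed in \cite{DMRS,DLSS}. They were extended in \cite{LMS1} and used for a classification in \cite{LMS2}. Invariant graphs for larger classes that contain the Newton maps appear in \cite{DHS,CGZ2}. For a general postcritically finite rational map, every sufficiently high iterate has an invariant graph through the postcritical set \cite{BM,CFP1,CGZ1}.

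Less is known about trees. Hlushchanka \cite{Hl} found invariant trees for high iterates of maps whose Julia set is the sphere or a Sierpi\'nski carpet. Shepelevtseva and Timorin \cite{ST} studied the quadratic case. They mention extended Newton graphs as a source of examples of invariant trees, but prove no existence theorem for Newton maps. Cannon, Floyd and Parry \cite{CFP2} found a Latt\`es map that admits no subdivision rule with one tile type, and hence no invariant tree through its postcritical set.

Some of our tools are borrowed. Pulling back isotopy classes of trees is the method of \cite{ST,BLMW}. Inserting sheets, and counting intersections with invariant arcs, are ideas of Pilgrim and Tan \cite{PT}. The rescaling in Section \ref{sec:sharp} is of the kind used by McMullen \cite{McM}.

\section{Fans from Newton maps}\label{sec:fans}

Until the end of Section \ref{sec:tree}, $f=N_p$ is postcritically finite of degree $d$. Choose one closed fixed internal ray for each root. Label these rays $e_1,\dots,e_d$ in their cyclic order at $\infty$, let $a_j$ be the root on $e_j$, and put $S=e_1\cup\dots\cup e_d$. The sector at $\infty$ between $e_i$ and $e_{i+1}$ is called \emph{corner $i$}, with indices modulo $d$. Near $\infty$ the map $f$ is a homeomorphism that preserves each corner.

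Let $P$ consist of $\infty$, the critical points and their orbits. Its points are called \emph{marked}; those on $S$ are $\infty$ and the roots. A \emph{pole} is any point of $f^{-1}(\infty)$, including $\infty$. All isotopies fix $P$, and isotopies of fans also preserve $S$. Such isotopies lift under $f$ to isotopies of the same kind.

\subsection{Essential curves}
We call a Jordan curve \emph{essential} in two cases: if it avoids $P$ and has at least two marked points on each side, or if it meets $P$ exactly in $\infty$ and has a marked point on each side.

\begin{lemma}[No periodic curves]\label{lem:curve}
No iterate of $f$ maps an essential curve homeomorphically onto a curve isotopic to it. The same holds for every marked map equivalent to $(f,P)$.
\end{lemma}

\begin{proof}
The covering $f^n:\Cc\sm f^{-n}(P)\to\Cc\sm P$ is a local isometry of hyperbolic metrics, while the inclusion of the first surface in the second is strictly contracting. So a closed geodesic of $\Cc\sm P$ cannot be isotopic to a lift of degree one. This settles the first case.

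In the second case, lift the isotopy and replace $n$ by $2n$ if necessary, so that $f^n$ near $\infty$ matches the sides of the two curves in the same way as the isotopy. Since $d\ge3$, one side contains two marked points. Pushing the curves off $\infty$ into this side gives the first case.
\end{proof}

\subsection{Fans and their pullbacks}

\begin{definition}[Fan]
Let $0\le k<d$. A \emph{$k$-fan} consists of a point $*\notin P\cup S$ and arcs $m_0,\dots,m_k$ from $\infty$ to $*$, called \emph{meridians}. The arc $m_i$ leaves $\infty$ through corner $i$, and the interiors of the arcs are disjoint from one another and from $P\cup S$. For $1\le j\le k$, the \emph{lune} $L_j$ is the open disk bounded by $m_{j-1}\cup m_j$ that contains $a_j$.
\end{definition}

A \emph{$k$-tree} is a finite tree containing $\infty$, such that removing $\infty$ leaves $k$ components $T^j\supset e_j\sm\{\infty\}$, $1\le j\le k$, which are disjoint from $e_{k+1},\dots,e_d$. It is a \emph{spine} of a $k$-fan if $P\cap L_j\subset T^j\subset L_j$ for all $j$. Every fan has a spine. Conversely, every $k$-tree is a spine of a fan. This fan is unique up to isotopy, because its lunes can be shrunk into a thin neighborhood of the tree. We identify isotopic fans.

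For $k$-fans, write $\F\preceq\F'$ if they have representatives with the same $*,m_0,\dots,m_{k-1}$ and with $L_k\subset L_k'$. Equivalently, they have spines with $T^j=T'^j$ for $j<k$ and $T^k\subset T'^k$. If moreover $L_k$ and $L'_k$ contain the same marked points, then the fans have a common spine, so $\F=\F'$.

Let $\F$ be a $k$-fan. The preimages of its meridians divide $\Cc\sm f^{-1}(*)$ into finitely many \emph{cells}: poles, open lifts of meridians, and open faces. Let $B_j$ be the component of $f^{-1}(L_j)$ that contains $e_j\sm\{\infty\}$. Put $X_0=\Cc\sm f^{-1}(*)$, and for $1\le j\le k$ define
\begin{equation}\label{eq:XY}
\begin{aligned}
X_j&=\text{the component of $X_0\sm(B_1\cup\dots\cup B_j)$ that contains $\infty$},\\
Y_j&=X_{j-1}\sm X_j .
\end{aligned}
\end{equation}
These sets are unions of cells. The ray $e_j$ shows that $B_j\subset X_{j-1}$. Thus $Y_j$ consists of $B_j$ and those components of $X_{j-1}\sm B_j$ that miss $\infty$. Each of these components is adjacent to $B_j$, so $Y_j$ is path connected.

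\begin{definition}[Pullback]
The fan $f^*\F$ is the one whose spine is a $k$-tree with $P\cap Y_j\subset T^j\subset Y_j$ for all $j$.
\end{definition}

\begin{lemma}[Monotonicity]\label{lem:mono}
The isotopy class of $f^*\F$ depends only on that of $\F$. The pullback commutes with forgetting the last meridian, and $\F\preceq\F'$ implies $f^*\F\preceq f^*\F'$.
\end{lemma}

\begin{proof}
We first show that the choice of $k$-tree is irrelevant. One component of $X_k\sm\{\infty\}$ contains $a_{k+1},\dots,a_d$. The others are the open arcs from $\infty$ between consecutive faces $B_j$, and they contain no marked points. So we can join the finite marked points of $X_k$ to $e_{k+1}\cup\dots\cup e_d$ within $X_k\sm\{\infty\}$, obtaining a tree.

Fix $j$, and let $U$ be the union of this tree with all $T^i$, $i\ne j$. Then $U$ is a tree and $P\sm U=P\cap Y_j$. Draw a fan in a thin neighborhood of $U$, so that $L_i$ surrounds $T^i$ for $i\neq j$ and $L_j$ contains everything outside this neighborhood. If the neighborhood is thin enough, this fan serves for any two given choices of $T^j$. Changing one branch at a time proves the claim. Isotopy invariance follows by lifting isotopies.

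The sets $X_j$ and $Y_j$ depend only on $*$ and $L_1,\dots,L_j$, which gives the second statement. If $\F\preceq\F'$, then $Y_j=Y_j'$ for $j<k$, and $B_k\subset B_k'$. Hence $X_k\supset X_k'$ and $Y_k\subset Y_k'$, so the spines can be chosen nested.
\end{proof}

\begin{proposition}[Minimal invariant fan]\label{prop:fan}
There are $k$-fans $\F_k$, $0\le k<d$, each extending the previous one, such that $f^*\F_k=\F_k$. For $k\geq1$, if a $k$-fan $\F$ extends $\F_{k-1}$ and $f^*\F\preceq\F$, then $\F_k\preceq\F$.
\end{proposition}

\begin{proof}
There is only one $0$-fan. Given $\F_{k-1}$, add $e_k$ to a spine of it. This gives an extension $\F^0$ with $\F^0\preceq\F$ for every extension $\F$. By Lemma \ref{lem:mono}, the fans $\F^{n+1}=f^*\F^n$ all extend $\F_{k-1}$ and form an increasing sequence. A strict increase adds a marked point to the last lune, so the sequence is eventually constant. Let $\F_k$ be its final value. If $f^*\F\preceq\F$, induction gives $\F^n\preceq\F$ for all $n$.
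\end{proof}

\subsection{Cutting the preimage}
From now on the fan is $\F=\F_{d-1}$. Its remaining complementary disk is called $L_d$, and $B_d,X_d,Y_d$ are defined as before. The set $X_d$ consists of $\infty$ and the lifted meridians that start there. Every other cell lies in exactly one $Y_j$.

Choose closed disks $\Pi_j\subset L_j$ that contain $P\cap L_j$ in their interiors and meet $e_j$ in a subarc. Put
\[
K=S\cup\Pi_1\cup\dots\cup\Pi_d .
\]
The components of $f^{-1}(\Pi_j)$ are called \emph{plates}, and the lifts of the arcs $\ol{e_j\sm\Pi_j}$ are called \emph{stalks}. Each face contains exactly one plate, which is joined by stalks to all poles on the boundary of the face. A stalk is \emph{cut} if its pole is finite and its two ends lie in different sets $Y_j$. Let $K'$ be $f^{-1}(K)$ without the interiors of the cut stalks. Then $P\cup S\subset K'$.

\begin{lemma}[One corner for each sheet]\label{lem:corner}
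Each of the $d$ components of $\Cc\sm f^{-1}(K)$ contains exactly one corner. The plates are disks, and $K'$ becomes a tree when they are collapsed to points. The components of $K'\sm\{\infty\}$ are the $d$ sets $K'\cap Y_j$.
\end{lemma}

\begin{proof}
A lifted meridian in $Y_j$ has its pole in $Y_j$. So a chain of adjacent cells in $Y_j$ yields a chain of plates, poles and uncut stalks. Hence $K'\cap Y_j$ is connected. The last assertion follows from the definition of cut stalks.

The disk $\Cc\sm K$ contains no critical value, so its preimage has $d$ components, each mapped homeomorphically. Suppose that one of them contains two corners $i\ne i'$. Join them in this component to get an essential curve $\omega$ through $\infty$. Its image joins the same corners in $\Cc\sm K$, and so is isotopic to $m_i\cup m_{i'}$.

On the other hand, $K'$ contains a tree $T'\supset P\cup S$ whose $d$ branches lie in the sets $Y_j$. Meridians drawn in the disk $\Cc\sm T'$ form the fan $f^*\F=\F$. Since $\omega\sm\{\infty\}$ lies in this disk, $\omega$ is also isotopic to $m_i\cup m_{i'}$. This contradicts Lemma \ref{lem:curve}, and proves the first assertion.

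In particular, every component of $\Cc\sm f^{-1}(K)$ has $\infty$ on its boundary. A hole in a plate, or a cycle of plates and stalks avoiding $\infty$, would separate one of these components from $\infty$. So neither exists. There is no cycle of $K'$ through $\infty$ either, by the last assertion.
\end{proof}

\begin{remark}\label{rem:corner}
Let $T\supset P\cup S$ be a forward invariant tree with $d$ edges at $\infty$. The same argument shows that each component of $\Cc\sm f^{-1}(T)$ contains exactly one corner: here $\omega$ and its image are isotopic because both run through $\Cc\sm T$. Consequently $f^{-1}(T)\sm\{\infty\}$ has no cycles.
\end{remark}

\section{Polynomials from Newton maps}\label{sec:poly}

\subsection{A topological polynomial}
By Lemma \ref{lem:corner}, the components of $K'\sm\{\infty\}$ lie in the lunes of some representative of $f^*\F=\F$. Precompose $f$ with a homeomorphism isotopic to the identity that carries $\F$ to this representative. Call the result $f_1$, and let $K'$, $B_j$, $X_j$ and $Y_j$ now refer to $f_1$. Then $K'$ meets the meridians only at $\infty$.

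For each cut stalk over $e_j$, keep a short piece at each of its two ends. Extend the piece at the pole to a small copy of $e_j\cup\Pi_j$. Extend the piece at the plate to a small copy of $\ol{K\sm\Pi_j}$. Draw these copies without further intersections, away from the meridians, and let $\wt K$ be their union with $K'$. Each copy meets $K'$ in one point and contains no other marked point.

Define $G:\wt K\to K$ to be $f_1$ on $K'$ and the identification on each copy. At every pole and every plate, all lifted stalks are now present in their correct cyclic order. So the boundary circuit of the disk $\Cc\sm\wt K$ covers that of $\Cc\sm K$. Extend $G$ to a covering between these disks that fixes $*$ and is branched only there. The lift of $m_i$ from $\infty$ joins corner $i$ to $*$ outside $\wt K$, so we may arrange that it equals $m_i$.

We obtain a marked Thurston map $(G,P\cup\{*\})$ with $G^{-1}(*)=\{*\}$. It maps each edge of
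\[
Z=S\cup m_0\cup\dots\cup m_{d-1}
\]
homeomorphically onto itself. Apart from $*$, it has the same critical points and local degrees as $f$. Their multiplicities add up to $2d-2$, so $\deg G=2d-1$.

\begin{proposition}[Realization]\label{prop:real}
The map $(G,P\cup\{*\})$ is equivalent to a marked polynomial.
\end{proposition}

\begin{proof}
Otherwise take $\Omega$ and $n$ from Theorem \ref{thm:levy}, and let $\Omega'$ be the preimage component given there. These disks contain no roots, since roots are critical. Isotope $\Omega$ so that $\partial\Omega\cap Z$ is as small as possible. As $G^n$ maps $\partial\Omega'\cap Z$ injectively into $\partial\Omega\cap Z$, these two sets have the same size. Hence $G^n$ maps $\Omega'\cap Z$ onto $\Omega\cap Z$, and $\Omega'$ is isotopic to $\Omega$ by an isotopy that preserves $Z$.

These two identifications differ by a permutation of the components of $\Omega\sm Z$ and their sides. Replace $n$ by a multiple so that the permutation is trivial. Let $W$ be a component that contains a marked point, and let $L_j$ be its lune.

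Suppose first that $W=\Omega$. Then $\Omega$ can be isotoped into $\Pi_j$. A $G$-preimage component of such a disk that contains marked points lies in a plate of $K'$. So it is also an $f_1$-preimage component, and it again lies in a lune. After $n$ steps we find that the essential curve $\partial\Omega$ is isotopic to a degree one lift under $f_1^n$. This contradicts Lemma \ref{lem:curve}.

Otherwise $W$ has a side on $e_j$, $m_{j-1}$ or $m_j$. Follow this edge from $\infty$ to the first such side, go once around $W$, and return. A small perturbation gives an essential curve $\omega\subset L_j\cup\{\infty\}$ through $\infty$ that is isotopic to its $G^n$-lift from $\infty$. Any loop in $L_j\cup\{\infty\}$ can be homotoped into $e_j\cup\Pi_j$. Its lifts from $\infty$ under $G$ and $f_1$ then agree, and lie again in $L_j\cup\{\infty\}$. So $\omega$ is isotopic to its $f_1^n$-lift, which again contradicts Lemma \ref{lem:curve}.
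\end{proof}

\subsection{The Hubbard tree}
Write the polynomial as $Q=\theta_0\circ G\circ\theta_1^{-1}$. The point $\alpha=\theta_0(\infty)$ is fixed and not critical, hence repelling.

\begin{lemma}[Fixed rays]\label{lem:rays}
We may choose $\theta_0$ so that it maps the $e_j$ to fixed internal rays and the $m_i$ to fixed external rays, all landing at $\alpha$. Then $\theta_1(Z)=\theta_0(Z)$.
\end{lemma}

\begin{proof}
An edge $\zeta$ of $\theta_0(Z)$ joins $\alpha$ to a superattracting fixed point, of local degree $k\ge2$ say, and it is isotopic to its lift from $\alpha$. Isotope $\zeta$ so that it ends along a ray. So does its lift, and during the isotopy from $\zeta$ to the lift this end turns through some real angle $v$. Turning the end of $\zeta$ by $u$ turns the end of the lift by $u/k$. We can therefore achieve $v=0$.

Now the ray is fixed, and all iterated lifts of $\zeta$ end along it. The $n$th lift consists of a piece of the ray and an arc at $\alpha$. As $n\to\infty$, the pieces exhaust the ray and the arcs shrink to $\alpha$. So the ray lands at $\alpha$ and is isotopic to $\zeta$. The rays obtained in this way have disjoint interiors, so a single isotopy moves all edges of $\theta_0(Z)$ onto them. Finally, each of these rays is its own lift from $\alpha$.
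\end{proof}

Let $H$ be the Hubbard tree of $Q$. It contains $\theta_0(S)$, so it is the allowable hull of $\theta_0(P)$. It meets the images of the meridians only at $\alpha$.

\begin{lemma}[Valence]\label{lem:valence}
The tree $H$ has exactly $d$ edges at $\alpha$.
\end{lemma}

\begin{proof}
Suppose that there is a further edge, lying in $\theta_0(L_j)$. An external ray lands at $\alpha$ between this edge and $\theta_0(e_j)$, and it is fixed by Lemma \ref{lem:rays}. Its preimage under $\theta_0$ is an arc $m$ through $L_j$ from $\infty$ to $*$. This arc separates two marked points of $L_j$, and is isotopic to its $G$-lift $m^G$ from $\infty$.

Homotope $m$ so that it runs first in $e_j\cup\Pi_j$, and then outside $K$. The first part has the same lift under $G$ and $f_1$. The $f_1$-lift of the second part lies in a component of $\Cc\sm f_1^{-1}(K)$. By Lemma \ref{lem:corner} this component contains a corner $i$. Then the $f_1$-lifts of $m$ and $m_i$ from $\infty$ end at the same point, so the essential curve $m\cup m_i$ has a closed lift. This lift differs from $m^G\cup m_i$ only in its passage through the disk $\Cc\sm K'$, which contains no marked point. So it is isotopic to $m\cup m_i$, contrary to Lemma \ref{lem:curve}.
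\end{proof}

Thus $H=\theta_0(S)\cup H^1\cup\dots\cup H^d$, where the \emph{branch} $H^j\subset\theta_0(L_j)$ is a compact tree, possibly a point, attached at $\theta_0(a_j)$. After an isotopy within the lunes, $\theta_0^{-1}(H^j)$ lies in the interior of $\Pi_j$. Since $H$ is invariant, $\theta_1^{-1}(H)\subset G^{-1}(K)=\wt K$. The endpoints of this tree are marked, so it lies in $K'$. Define
\[
g=\theta_0\circ f_1\circ\theta_1^{-1}.
\]
This map is equivalent to $(f,P)$, and it equals $Q$ on $\theta_1(K')$. Transport $P$, $S$ and the fans by $\theta_0$, and the sets $B_j,X_j,Y_j$ by $\theta_1$, keeping their names. All of Section \ref{sec:fans} then applies to $g$, with $\alpha$ in place of $\infty$. We have proved the following.

\begin{proposition}[The model]\label{prop:model}
The map $g$ is equivalent to $f$. It equals $Q$ on $H$, and has the same local degrees there. Each component of $g^{-1}(H^j)$ lies in a lune and has a neighborhood on which $g=Q$. Moreover $H^j\subset Y_j$ for all $j$.
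\end{proposition}

\section{Separation of accesses}\label{sec:sep}

Let $\Phi=\Cc\sm H$, and let $c:\ol\D\to\Cc$ be the continuous extension of a Riemann map onto $\Phi$. A point $s\in\partial\D$ is called an \emph{access} to $c(s)$. It is a \emph{Julia access} if $c(s)\in J(Q)$. The $d$ accesses to $\alpha$ are the corners. They are isolated among Julia accesses, and every other Julia access leads to a point on one of the branches $H^j$.

By Remark \ref{rem:corner}, the $d$ inverse branches of $g$ on $\Phi$ correspond to the corners. They take values in $\Phi$, and induce continuous maps
\[
\beta_i:\ol\D\to\ol\D,\qquad g\circ c\circ\beta_i=c,\qquad \beta_i(\D)\subset\D .
\]
The only corner in the image of $\beta_i$ is corner $i$, and its only $\beta_i$-preimage is itself. For a finite word $w=w_0\dots w_{n-1}$ put $\beta_w=\beta_{w_0}\circ\dots\circ\beta_{w_{n-1}}$.

\begin{definition}[Address]
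An infinite word $w$ is an \emph{address} of the access $s$ if $s\in\beta_{w_0\dots w_{n-1}}(\ol\D)$ for all $n$. By compactness this means that there is an \emph{orbit} of accesses $s=s_0,s_1,\dots$ with $\beta_{w_k}(s_{k+1})=s_k$ for all $k$.
\end{definition}

Along an orbit we have $c(s_{k+1})=Q(c(s_k))$.

\begin{proposition}[Separation]\label{prop:sep}
Distinct Julia accesses have no common address.
\end{proposition}

The proof occupies three lemmas.

\begin{lemma}[Corners]\label{lem:C}
The only Julia access with address $iii\dots$ is corner $i$.
\end{lemma}

\begin{proof}
Let $s_0,s_1,\dots$ be the orbit of another one. No $s_k$ is a corner. Order $\partial\D$ linearly by cutting it at corner $i$. On the points that it sends to $\partial\D$, the map $\beta_i$ weakly preserves this order. So $(s_k)$ is monotone, and converges to a Julia access $s=\beta_i(s)$ that is not a corner.

The fixed point $x=c(s)$ is neither $\alpha$ nor a root. So it is not marked, and is neither critical nor an endpoint of $H$. The map $g$ permutes the edges of $H$ at $x$ and preserves their cyclic order. It fixes one access to $x$, so it fixes all of them. Thus there is a second access $s'$ to $x$ with $\beta_{i'}(s')=s'$ for some $i'$.

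Join corner $i$ to $s$, and corner $i'$ to $s'$, by disjoint open arcs in $\D$. This is clear if $i=i'$, and otherwise we can use the disjoint sets $\beta_i(\D)$ and $\beta_{i'}(\D)$. Their images under $c$ form a Jordan curve $\omega$ that meets $H$ only in $\alpha$ and $x$. Each side contains an edge of $H$ at $x$, which leads within that side to a root or to an endpoint of $H$. So $\omega$ is essential. Applying $\beta_i$ and $\beta_{i'}$ to the two arcs gives a closed lift of $\omega$ that uses the same accesses. It is therefore isotopic to $\omega$, contrary to Lemma \ref{lem:curve}.
\end{proof}

Let $s,t$ be distinct Julia accesses on the same branch $H^j$. Let $\delta(s,t)\in(0,1)$ be the least length of an interval of external angles within $L_j$ whose two end rays land through $s$ and $t$.

\begin{lemma}[The same branch]\label{lem:A}
If $\beta_i(s)$ and $\beta_i(t)$ are also distinct accesses, then they lie on a common branch, and
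$\delta(\beta_i(s),\beta_i(t))\le\delta(s,t)/(2d-1)$.
\end{lemma}

\begin{proof}
Join the accesses $s$ and $t$ by an arc $\mu$ in $\Phi$ that runs very close to $H^j$. Its lift $\mu'$ by the $i$th inverse branch runs close to a component of $g^{-1}(H^j)$. By Proposition \ref{prop:model}, $\mu'$ lies in one lune and is also a lift under $Q$.

In $\C\sm H$, the arc $\mu$ is homotopic to the path formed by the two rays that define $\delta(s,t)$ and the equipotential arc between them. Lift this homotopy under $Q$. It follows that $\mu'$ is homotopic to a path of the same kind, with an interval of length $\delta(s,t)/(2d-1)$. As $\mu'$ lies in a lune, so does this interval.
\end{proof}

The last lemma is the only place where the minimality of the fan is used.

\begin{lemma}[Different branches]\label{lem:B}
There are no orbits $(s_k)$, $(t_k)$ of Julia accesses, with the same address, such that $s_k$ and $t_k$ lie on different branches for every $k$.
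\end{lemma}

\begin{proof}
Let $A$ be the set of all points $c(s_0)$ and $c(t_0)$ that arise from such pairs of orbits. It is compact, and it contains all $c(s_k)$ and $c(t_k)$. Suppose that $A\neq\emptyset$, and let $j$ be the least index with $A\cap H^j\ne\emptyset$. Then $j<d$.

Let $R$ be the union of those arcs $[a_j,q]\subset H^j$, with $q$ marked, that avoid $A$. Every point of $A\cap H^j$ lies on the arc from $a_j$ to some endpoint of $H$. So $R$ misses a marked point of $H^j$.

Form a $j$-fan $\wt\F$ with lunes $L_1,\dots,L_{j-1}$ and $\wt L_j$, where $\wt L_j\subset L_j$ is a thin neighborhood of $R\cup e_j\cup m_{j-1}$. Choose it so that $\wt L_j\cap H$ is connected, $\wt L_j\cap P=R\cap P$, and the closure of $\wt L_j$ avoids $A$. The part $\Phi'$ of $\Phi$ outside the closures of these $j$ lunes is connected: it is the sector between $m_{j-1}$ and $m_0$ that contains $L_j\cap\Phi$, with thin boundary collars removed. Define $\wt B_j,\wt X_j,\wt Y_j$ for $\wt\F$ as in \eqref{eq:XY}. Then $\wt X_j\supset X_j$ and $\wt Y_j\subset Y_j$.

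\smallskip
\emph{Step 1: $A\cap H^j\subset\wt X_j$.} Take a pair of orbits with $c(s_0)\in H^j$. Then $c(t_0)$ lies on a branch of higher index, so $c(t_0)\in X_j\subset\wt X_j$. The points $c(s_1)$ and $c(t_1)$ belong to $A$, so the accesses $s_1$ and $t_1$ can be joined in $\Phi'$. Lift this arc by the inverse branch given by the first letter of the address. The lift joins $c(s_0)$ to $c(t_0)$ and avoids $B_1,\dots,B_{j-1},\wt B_j$ and $g^{-1}(*)$. Hence $c(s_0)\in\wt X_j$.

\smallskip
\emph{Step 2: if $q\in H^j\cap\wt Y_j$, then $[a_j,q]\subset\wt Y_j$.} The connected set $\wt L_j\cap H$ contains all critical values in the disk $\wt L_j$. So its preimage $\wt B_j\cap g^{-1}(H)$ is connected. By Remark \ref{rem:corner}, $g^{-1}(H)\sm\{\alpha\}$ has no cycles. Therefore $\wt B_j\cap H^j$ is connected, and it contains $a_j$. Suppose that some $\xi\in[a_j,q]$ lies in $\wt X_j$. Then $[\xi,q]$ avoids $\wt B_j$. It also lies in $H^j\subset X_{j-1}$, so $q\in\wt X_j$, a contradiction.

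\smallskip
The marked points of $\wt Y_j$ lie in $P\cap Y_j=P\cap H^j$. By the two steps, the arcs joining them to $a_j$ lie in $\wt Y_j$ and avoid $A$, so they lie in $R$. These arcs, together with $e_1,\dots,e_j$ and $H^1,\dots,H^{j-1}$, form a spine of $g^*\wt\F$. Hence $g^*\wt\F\preceq\wt\F$. Proposition \ref{prop:fan} now gives $\F_j\preceq\wt\F$, so $R$ contains every marked point of $H^j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
Let $(s_k)$ and $(t_k)$ be orbits of Julia accesses with the same address and $s_0\ne t_0$. Then $s_k\ne t_k$ for all $k$. If one of them is corner $i$ at some time, the address continues with $iii\dots$, which contradicts Lemma \ref{lem:C}. So all these accesses lie on branches. By Lemma \ref{lem:B}, there are arbitrarily large $k$ for which $s_k$ and $t_k$ lie on the same branch. For these $k$, Lemma \ref{lem:A} gives $0<\delta(s_0,t_0)\le(2d-1)^{-k}$, which is impossible.
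\end{proof}

\section{Invariant trees from Newton maps}\label{sec:tree}

\subsection{Construction}
By Proposition \ref{prop:model}, $g$ is holomorphic near its critical cycles. Let $h$ be the semiconjugacy from Theorem \ref{thm:RS}. Each $\phi_n$ with $n\geq1$ maps the critical points of $g$ bijectively to those of $f$ and preserves local degrees. Hence so does $h$. A point of $H\sm J(Q)$ is attracted to a critical cycle of $g$, so $h$ maps it to the Fatou set of $f$. Normalize $c$ so that $h(c(0))$ is in the Fatou set.

For a word $w$ of length $n$, call $\Delta_w=c(\beta_w(\ol\D))$ a \emph{tile of level $n$}. The tiles of level $n$ cover the sphere, and two of them can meet only in $g^{-n}(H)$. For an infinite word $w$, let $\Delta_w$ be the intersection of the nested tiles given by its initial words.

\begin{lemma}[Fibers meet few tiles]\label{lem:few}
There is a constant $C$ such that, for every $z\in J(f)$ and every $n$, the fiber $h^{-1}(z)$ meets at most $C$ tiles of level $n$.
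\end{lemma}

\begin{proof}
For $s$ in the compact set $(h\circ c)^{-1}(J(f))$, consider the path $\gamma_s(t)=h(c(ts))$, $0\le t\le1$. These paths avoid the critical cycles of $f$. Indeed, the fibers over these cycles are single points of $H$, and $c(ts)\in H$ only if $t=1$.

Cover the compact union of these paths by $\rho$ small round disks. Choose them so that each contains at most one postcritical point, and none meets a critical cycle. On each preimage component of such a disk, $f^n$ has degree at most $D$, the product of the local degrees of all critical points. By uniform continuity there is an $\ell$ such that each $\gamma_s$ splits into $\ell$ subpaths, each inside one disk.

Suppose that $h(c(\beta_w(s)))=z$, with $w$ of length $n$. Then $t\mapsto h(c(\beta_w(ts)))$ is an $f^n$-lift of $\gamma_s$ from $o_w=h(c(\beta_w(0)))$ to $z$. The points $o_w$ are distinct for distinct $w$, since fibers over the Fatou set are points.

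Starting from $z$, the lift runs through a chain of $\ell$ preimage components. For a given sequence of disks, the first component is determined by $z$, and there are at most $D$ choices for each later one. The last contains at most $D$ preimages of $h(c(0))$. So there are at most $(\rho D)^\ell$ possible points $o_w$.
\end{proof}

\begin{proposition}[Embedding]\label{prop:inj}
The map $h$ is injective on $H$.
\end{proposition}

\begin{proof}
Suppose that a fiber $E=h^{-1}(z)$ contains two points $x\ne y$ of $H$. Then $z\in J(f)$, and $E$ is connected. By Lemma \ref{lem:few}, only finitely many of the compact sets $E\cap\Delta_w$, with $w$ infinite, are nonempty. They cover $E$. Two of them can meet only in the increasing union $H_\infty=\bigcup_n g^{-n}(H)$.

Each $E\cap\Delta_w$ contains at most one point of $H_\infty$. Otherwise it contains two points of some $g^{-n}(H)$. By compactness, these are the images under $c\circ\beta_{w_0\dots w_{n-1}}$ of two distinct accesses with address $w_nw_{n+1}\dots$. Both are Julia accesses, because $f^n(z)\in J(f)$. This contradicts Proposition \ref{prop:sep}.

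Hence the sets $E\cap\Delta_w$ that contain $x$ are disjoint from all the others, and they do not contain $y$. This contradicts the connectedness of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T=h(H)$. By Proposition \ref{prop:inj}, $h$ conjugates $Q|_H=g|_H$ to $f|_T$. We have seen that $h$ matches the critical points and their local degrees. It preserves cyclic orders, being a uniform limit of orientation-preserving homeomorphisms. This proves (1) and (3).

The map $h$ is conformal near the roots. So it sends each of the $d$ fixed internal rays at $\alpha$ to an invariant arc that begins along a fixed internal ray of $f$. By taking lifts, this arc is the whole closed ray. Hence $h(\alpha)=\infty$, and (2) follows from Lemma \ref{lem:valence}.

The graph $f^{-1}(T)$ is connected and has $d$ complementary disks, each mapped homeomorphically onto $\Cc\sm T$. By Remark \ref{rem:corner}, applied to the rays in (2), deleting $\infty$ leaves no cycle. Deleting $\infty$ and its $d$ open edges raises the Euler characteristic from $2-d$ to $1$, so the remainder is connected. Since $f$ is injective on each complementary disk, its restriction to the graph determines it up to equivalence \cite[Corollary 6.3]{BFH}. It is thus determined up to M\"obius conjugacy. A conjugacy between Newton maps fixes their only repelling fixed point $\infty$, so it is affine. This proves (4).
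\end{proof}

\subsection{Example}
For $p(z)=z^3-1$, the marked points are the roots, $\infty$, and the double pole $0$. Label the roots so that $a_3=1$. The positive real axis maps into $e_3$, so it joins $0$ to $\infty$ outside $B_1\cup B_2$. The lunes $L_1$ and $L_2$ of the minimal fan therefore contain no marked points besides their roots, and $T=S\cup[0,1]$. The polynomial $Q$ is a quintic with three simple fixed critical points, whose basins meet at $\alpha$. Its fourth critical point maps to $\alpha$.

\section{Maps with two repelling fixed points}\label{sec:sharp}

\subsection{An obstruction to invariant trees}

\begin{definition}[Reversing quadrilateral]
Let $F$ be a postcritically finite rational map. Suppose that its postcritical set $P_F$ contains repelling fixed points $x,y$ and a $2$-cycle $\{b,b'\}$. A Jordan disk $D$ is a \emph{reversing quadrilateral} if
\begin{itemize}
\item $x,b,y,b'$ lie on $\partial D$ in this order, and are the only points of $P_F$ in $\ol D$;
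\item some disk isotopic to $D$ relative to $P_F$ has its closure mapped by $F$ homeomorphically onto $\Cc\sm D$.
\end{itemize}
\end{definition}

\begin{lemma}[No invariant tree]\label{lem:notree}
If $F$ has a reversing quadrilateral, then no forward invariant finite tree contains $P_F$.
\end{lemma}

\begin{proof}
Suppose that $T$ is such a tree. The subtree spanned by $P_F$ is invariant, since images of arcs can fold only at critical values. So we may assume that all endpoints of $T$ are in $P_F$.

Choose $D_0$ isotopic to $D$ with $\partial D_0\cap T$ as small as possible. By lifting isotopies, we get disks $D_n$ isotopic to $D$ such that $F$ maps $\ol{D_{n+1}}$ homeomorphically onto $\Cc\sm D_n$. The map $\partial D_{n+1}\cap T\to\partial D_n\cap T$ is injective, and by minimality it is bijective.

We claim that $\partial D_n$ meets $T$ only at the four vertices. Otherwise some side of $D_0$, starting at $x$ say, meets $T$ in a first interior point $z_0$. The lifts of the subarc from $x$ to $z_0$ are subarcs of $\partial D_n$ from $x$ to points $z_n\in T$, and they shrink to $x$. For large $n$, such a subarc and the segment $[x,z_n]$ of an edge of $T$ bound a small disk. Push an innermost arc of $\partial D_n$ in this disk across the edge. This lowers the number of intersections, a contradiction.

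Next, no arc of $T$ joins opposite vertices through some $D_n$. Such an arc is isotopic to a diagonal of every $D_m$. It cannot run outside $D_m$, since it would then form with this diagonal a curve that separates the other two vertices. So it runs through both $D_0$ and $D_1$. But then its image is an arc of $T$ with the same endpoints that runs outside $D_0$, and $T$ has a cycle.

The map $F$ permutes the edge germs of $T$ at $x$. Near $x$ it sends the outside of $D_1$ into $D_0$. So one of these germs enters $D_0$ or $D_1$. The corresponding component of $T\cap D_n$ ends only at vertices of $D_n$. By the previous paragraph it does not reach $y$, and does not reach both $b$ and $b'$. So it is an arc from $x$ to one of $b,b'$, with no branch point of $T$ and no point of $P_F$ in its interior.

This arc is isotopic to a side of $D_n$, so its lift from $x$ ends at the other one of $b,b'$. The lift starts in $T$, and its interior contains no branch point of $F^{-1}(T)$ and no endpoint of $T$. Hence it lies in $T$. Thus $T$ contains an arc from $b$ to $b'$ through $x$ that avoids $y$. By symmetry it contains one through $y$, a contradiction.
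\end{proof}

\begin{lemma}[A quartic example]\label{lem:R}
For some $t\in(0,1/16)$ the map
\[
R(z)=t\,\frac{(z^2+1)^2}{z}+\frac{1-z^2}{2z}
\]
is postcritically finite and has a bounded reversing quadrilateral. Its finite critical points are simple; they are $b$, $b'$ and two points that map to $x$ and $y$.
\end{lemma}

\begin{proof}
The map is odd, and $R'(z)=(z^2+1)(3tz^2-t-\frac12)/z^2$. Its critical points are the fixed point $\infty$, the $2$-cycle $\pm i$, and $\pm v$, where $v=\sqrt{(2t+1)/(6t)}\geq\sqrt3$ for $0<t\le1/16$. On $(0,v)$ the map decreases from $+\infty$, and $R(1)=4t<1$. So it has a unique fixed point $x\in(0,1)$, which depends continuously on $t$. We have $R(v)=0$ for $t=1/16$, and $R(v)\to-\infty$ as $t\to0$. Hence $R(v)=-x$ for some $t$. For this parameter $P_R=\{\infty,\pm i,\pm x\}$, and the noncritical fixed points $x$ and $y=-x$ are repelling.

Let $D$ be the open rhombus with vertices $\pm x,\pm i$. The only critical value outside $\ol D$ is $\infty$, and the pole $0$ is simple. So the component $D_1$ of $R^{-1}(\Cc\sm\ol D)$ that contains $0$ has its closure mapped homeomorphically onto $\Cc\sm D$. The map $R$ sends $[0,x]$ homeomorphically onto the ray $[x,+\infty]$, and $[0,i]$ onto the ray $[-i,-i\infty]$. Thus $\ol{D_1}$ contains the cross $[-x,x]\cup[-i,i]$, which meets $\partial D_1$ exactly in its four tips. There is no other postcritical point in $\ol{D_1}$. So $D$ and $D_1$ are both isotopic to a thin quadrilateral around this cross.
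\end{proof}

\subsection{Construction}
It remains to find a copy of $R$ inside an iterate of a map with four superattracting fixed points.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $\pi=(\sigma,\tau,\varepsilon,\omega)\in\C^4$ put
\[
R_\pi(Z)=4Z^3+2\sigma Z+\tau-\frac{\varepsilon}{Z-\omega}.
\]
A rescaling conjugates the map of Lemma \ref{lem:R} to some $R_{\pi_0}$ with $\varepsilon\ne0$. All estimates below are uniform for $\pi$ near $\pi_0$.

\smallskip
\textbf{The family.} Let $N(z)=(3z^4+1)/(4z^3)$ be the Newton map of $z^4-1$. Its critical points are the roots and the pole $0$, and its multiplier at $\infty$ is $4/3$. Let $\psi(z)=1/z+O(z^{-2})$ be a linearizing coordinate from a neighborhood of $\infty$ onto a round disk. Since $0\in J(N)$, this neighborhood contains a point $z_0$ with $N^k(z_0)=0$ for some $k$. Put $\zeta_0=\psi(z_0)\ne0$ and $\Lambda=N^k\circ\psi^{-1}$. The orbit of $z_0$ meets no critical point before $0$, so $\mu=\Lambda'(\zeta_0)\ne0$.

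For large $n$ choose $r\in\C$ with $\mu r^2=(3/4)^n$, and define $f=f_{n,\pi}$ by
\begin{gather*}
p(z)=z^4+r^2\sigma z^2+(\mu r^2\zeta_0+r^3\tau)z-1,\\
\frac1{z-f(z)}=\frac{p'(z)}{p(z)}+\frac{r^4\varepsilon}{z-r\omega}.
\end{gather*}
Then $f$ has degree five, and the four roots of $p$ are superattracting fixed points. The remaining fixed points $r\omega$ and $\infty$ are repelling, with multipliers $1-1/(r^4\varepsilon)$ and $\frac43+O(r^4)$. Outside any fixed neighborhood of $0$, the map $f$ differs from $N$ by $O(r^2)$ in the spherical metric.

\smallskip
\textbf{Rescaling.} Put $M(u)=(1/u-\mu r^2\zeta_0)/r^3$. For $z=rZ$ with $Z$ bounded,
\[
E:=\frac1{f(z)-z}=\mu r^2\zeta_0+r^3R_\pi(Z)+O(r^5),\qquad \frac1{f(z)}=\frac{E}{1+zE}.
\]
Hence $M(f(rZ))\to R_\pi(Z)$ as $n\to\infty$, locally uniformly on $\C$ in the spherical metric.

Now let $u=M^{-1}(W)$ with $W$ bounded. In the linearizing coordinate of $f$, normalized like $\psi$, the point $u$ is $\mu r^2\zeta_0+r^3W+O(r^4)$. So $f^n(u)$ is $\zeta_0+rW/\mu+O(r^2)$ in this coordinate, and
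\[
f^{n+k}(M^{-1}(W))=rW+O(r^2).
\]
Combining the two estimates, we see that $F_{n,\pi}=M\circ f^{n+k+1}\circ M^{-1}$ converges to $R_\pi$ locally uniformly on $\C$.

\smallskip
\textbf{Critical relations.} The four finite critical points of $R_{\pi_0}$ and its fixed points $x,y$ persist for $R_\pi$ and $F_{n,\pi}$, holomorphically in $\pi$. Impose the four equations saying that $b$ and $b'$ are interchanged, and that the other two critical points map to $x$ and $y$.

For the family $R_\pi$, the solution $\pi_0$ is isolated. Indeed, all solutions are postcritically finite and not Latt\`es, so they fall into countably many conjugacy classes \cite{DH93}. A conjugacy between two nearby members of the family fixes the double critical point $\infty$, so it is $Z\mapsto\pm Z$. The analytic set of solutions is thus countable near $\pi_0$.

By Rouch\'e's theorem in $\C^4$, the equations for $F_{n,\pi}$ have solutions $\pi_n\to\pi_0$. Fix these parameters. The four critical points above correspond to four critical points of $f$ near $0$. Together with the roots of $p$, these are all eight critical points of $f$. So $f$ is postcritically finite. Its postcritical set consists of the roots and the cycles through $M^{-1}(\{x,b,y,b'\})$.

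Apart from these four points, the $M$-images of all postcritical points tend to infinity with $n$. This is because the first $n$ iterates multiply the linearizing coordinate by about $4/3$ at each step, and the next $k$ iterates stay away from $\infty$. The periods also tend to infinity, so we obtain infinitely many conjugacy classes.

\smallskip
\textbf{The quadrilateral.} Let $D$ and $D_1$ be the rescaled disks of Lemma \ref{lem:R}. Let $D^{(n)}$ be the quadrilateral with straight sides and the perturbed vertices. For large $n$ its closure contains no other postcritical point of $F_{n,\pi_n}$.

Lift its sides under $F_{n,\pi_n}$, starting from $x$ and $y$. The lifts are uniformly close to the sides of $D_1$. They end at $b$ and $b'$, since each of these critical points is the only nearby preimage of the other. So they form a Jordan curve isotopic to $\partial D^{(n)}$ that is mapped homeomorphically onto it. Like $\partial D_1$, this curve encloses exactly one pole and is mapped with reversed orientation. By the argument principle, its inside is mapped homeomorphically onto the outside of $D^{(n)}$.

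Thus an iterate of $f$ has a reversing quadrilateral. An iterate has the same postcritical set as $f$, and it preserves every $f$-invariant tree. Lemma \ref{lem:notree} finishes the proof.
\end{proof}

\section{Conclusion}

Every postcritically finite Newton map carries an embedded copy of a polynomial Hubbard tree through its critical orbits. In terms of the number of repelling fixed points, this existence theorem cannot be improved. We have not determined which polynomials of degree $2d-1$ occur. An answer would turn Theorem \ref{thm:main} into a classification by trees, parallel to the classification by extended Newton graphs in \cite{LMS2}.

\end{document}
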